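\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\newcommand\OO{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\mm{\mathfrak m}
\DeclareMathOperator\End{End}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rk{rank}

\title[Finite F-representation type and Fano type]{Smooth varieties of finite F-representation type need not be of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 14G17, 13C14}

\begin{document}

\begin{abstract}
In every prime characteristic $p$ and every dimension at least three, we exhibit a smooth projective variety that is not of Fano type, although all its section rings have finite F-representation type. This can only happen when Frobenius summands have rank divisible by $p$. The latter fact follows from a new criterion for strong F-regularity.
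\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $R$ be a domain over $k$, either complete local or finitely generated and graded, with residue field $k$. Write $F^e_*R$ for $R$ viewed as a module via the $e$-th iterate of Frobenius. Following Smith and Van den Bergh \cite{SV}, one says that $R$ has \emph{finite F-representation type} (FFRT) if there is a finite list of finitely generated modules such that each $F^e_*R$, for $e\geq1$, is a direct sum of copies of modules on the list.

We are interested in the \emph{section ring} $A(X,L):=\bigoplus_{t\geq0}H^0(X,L^t)$ of an ample line bundle $L$ on a smooth projective variety $X$ of positive dimension. For a curve, this ring has FFRT exactly when the genus is zero. The known examples in higher dimension include toric varieties \cite{SV}, quadrics \cite{BEH}, Grassmannians of two-planes in large characteristic \cite{RSV}, and the quintic del Pezzo surface \cite{Ma1}. In the opposite direction, FFRT fails for abelian varieties \cite{ST}. Mallory \cite{Ma2} ruled it out for non-unirational K3 surfaces, for many Calabi--Yau varieties, and for complete intersections of general type of dimension at least three. These results suggest the following problem: \emph{if $A(X,L)$ has FFRT, must $X$ be of Fano type?} Here \emph{Fano type} means that $-(K_X+\Delta)$ is ample for some effective $\mathbb Q$-divisor $\Delta$ with $(X,\Delta)$ klt; it forces $-K_X$ to be big.

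We show that the answer is yes when the modules on the list have rank prime to $p$, and no in general. The two halves rest on the following two results.

\subsection{Frequent summands}
Put $d:=\dim R$ and assume $d\geq1$. For a non-zero finitely generated module $V$, let $m_e(V)$ be the largest $m$ such that $V^m$ is a direct summand of $F^e_*R$. We call $V$ \emph{frequent} if the sequence $m_e(V)/p^{e(d-1)}$ is unbounded. This is weaker than being an F-contributor in the sense of Yao \cite{Yao}, which requires growth of order $p^{ed}$.

The ring $R$ is \emph{strongly F-regular} if each non-zero $c\in R$ is sent to $1$ by some $R$-linear map $F^e_*R\to R$. Aberbach and Leuschke \cite{AL} proved that a local $R$ has this property if and only if $\liminf m_e(R)/p^{ed}>0$. Our first result, which does not assume FFRT, replaces the free module by any module of rank prime to $p$.

\begin{theorem}\label{T:freq}
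A complete normal local domain over $k$, of positive dimension and with residue field $k$, is strongly F-regular if and only if it has a frequent module of rank prime to $p$.
\end{theorem}

Over a ring with FFRT, some module on the list is frequent (Corollary~\ref{C:Fano}). A negative answer to our problem therefore requires summands of rank divisible by $p$. We get these from a purely inseparable cover.

\subsection{The twisted incidence variety}
Fix $n\geq2$ and $q=p^a$ with $a\geq1$. In $\PP^n\times\PP^n$, with coordinates $x$ and $y$, consider the hypersurfaces
$$
Y\colon\ x_0y_0+\dots+x_ny_n=0
\qquad\text{and}\qquad
X_{n,q}\colon\ x_0y_0^q+\dots+x_ny_n^q=0 .
$$
Both are $\PP^{n-1}$-bundles over the second factor. Hence they are smooth of dimension $2n-1$, and each line bundle on them has the form $\OO(i,j)$. The $X_{n,q}$ are among the varieties of unseparated flags of Haboush and Lauritzen \cite{HL}.

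\begin{proposition}\label{P:FFRT}
For every $r\geq0$, all section rings of $X_{n,q}\times\PP^r$ have FFRT.
\end{proposition}

For $q\geq n+2$, the anticanonical class of this product is not even pseudo-effective (Lemma~\ref{L:psef}). Taking $n=2$ gives the second part of the next theorem; the first part is contained in Corollary~\ref{C:Fano}.

\begin{maintheorem}
Let $k$ be any algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If a section ring of a smooth projective variety $X$ has FFRT, and the modules on the list have rank prime to $p$, then $X$ is of Fano type.
\item In each dimension at least three, there is a smooth projective variety all of whose section rings have FFRT, and whose anticanonical class is not pseudo-effective. In particular, it is not of Fano type.\qed
\end{enumerate}
\end{maintheorem}

\subsection{Proof of Proposition~\ref{P:FFRT}}
Call a subvariety $Z$ of a product of projective spaces \emph{F-bounded} if for each constant $C$ there is a finite set of coherent sheaves with the following property: whenever $e\geq0$ and all entries of the tuple $\mathbf i$ have absolute value at most $Cp^e$, the sheaf $F^e_*\OO_Z(\mathbf i)$ is a direct sum of members of that set.

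We need two facts. The first is that $Y$ is F-bounded (Theorem~\ref{T:Y}). For the second, put $X:=X_{n,q}$ and let $h\colon Y\to X$ be the finite morphism $(x,y)\mapsto(x^q,y)$. We show in \S\ref{s:formula} that, for $e\geq a$,
\begin{equation}\label{eq:formula}
F^e_*\OO_X(i,j)\cong\bigoplus_\alpha h_*F^{e-a}_*\OO_Y\Bigl(i,\frac{j-|\alpha|}q\Bigr),
\end{equation}
where $\alpha$ runs over the tuples in $\{0,\dots,q-1\}^{n+1}$ whose sum $|\alpha|$ is congruent to $j$ modulo $q$.

If $|i|,|j|\leq Cp^e$, then both twists on the right of \eqref{eq:formula} have absolute value at most $(Cq+n+1)p^{e-a}$. The values $e<a$ contribute only finitely many sheaves. Since $h_*$ is additive, $X$ is therefore F-bounded. On $\PP^r$, the sheaf $F^e_*\OO(l)$ is a sum of line bundles $\OO(l')$ with $|l'|\leq|l|/p^e+r+1$. As $F^e_*$ commutes with external tensor products, $Z:=X\times\PP^r$ is F-bounded too.

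Now let $L$ be ample on $Z$; it has the form $\OO_Z(\mathbf i)$. Put $A:=A(Z,L)$ and $\Gamma_*(E):=\bigoplus_{t\in\ZZ}H^0(Z,E\otimes L^t)$. Negative powers of $L$ have no sections, so the projection formula gives
$$
F^e_*A\cong\bigoplus_{j=0}^{p^e-1}\Gamma_*(F^e_*L^j).
$$
By F-boundedness, all the sheaves $F^e_*L^j$ occurring here are sums of sheaves $E$ from one finite set. The corresponding modules $\Gamma_*(E)$ are summands of some $F^e_*A$, hence finitely generated, and they form the required list.\qed

\medskip
Theorem~\ref{T:freq} is proved in \S\ref{s:freq}. The two facts used above are established in \S\ref{s:Y} and \S\ref{s:X}, and \S\ref{s:ex} contains further examples. The device of factoring Frobenius through a ring of finite Cohen--Macaulay type is due to Shibuta \cite{Sh}, and that of passing to a graded subring by bounding degree shifts comes from \cite{SV}. Shibuta's method already gave FFRT rings that are not strongly F-regular, such as suitable hypersurfaces $z^p=f$ (see also \cite{HO}). Singh and Watanabe \cite{SW} obtained further FFRT rings from such examples by taking Segre products. To our knowledge, none of the earlier examples that fail to be strongly F-regular is the section ring of a line bundle on a smooth variety.

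\section{Frequent summands}\label{s:freq}
Until Corollary~\ref{C:Fano}, $(R,\mm)$ is a complete normal local domain over $k$, of dimension $d\geq1$, with residue field $k$ and fraction field $K$. Modules are finitely generated. If $V$ is indecomposable, then $\End(V)$ is a local ring, finite over $R$. Its radical $J$ consists of the non-automorphisms. It contains $\mm\End(V)$ and is nilpotent modulo this ideal. Since $k$ is algebraically closed, $\End(V)/J=k$.

For $x\in R$, let $\mu_x$ be the endomorphism of $F^e_*R$ given by multiplication by $x$ in the underlying ring. As $r\mu_x=\mu_{r^{p^e}x}$ for $r\in R$, the rule $x\mapsto\mu_x$ is an $R$-linear map $F^e_*R\to\End(F^e_*R)$.

For $\theta\in\End(V)$, let $\tr\theta$ be the trace of $\theta$ on $V\otimes K$. Using the trace to detect ranks prime to $p$ is a familiar idea in modular representation theory; compare \cite{BC}.

\begin{lemma}\label{L:trace}
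The trace is an $R$-linear map $\End(V)\to R$. If $V$ is indecomposable of rank prime to $p$, then the trace of any automorphism is a unit.
\end{lemma}
\begin{proof}
Any $\theta$ is integral over $R$, and hence so are its eigenvalues in an algebraic closure of $K$. Their sum lies in $K$, and therefore in $R$ by normality. Linearity is clear.

Let $V$ be indecomposable and $\theta$ an automorphism. Write $\theta=\lambda+\nu$ with $\lambda\in k^\times$ and $\nu\in J$. For some $N$ we have $\nu^NV\subseteq\mm V$. By the determinant trick, $\nu^N$ is a root of a monic polynomial whose other coefficients lie in $\mm$. Let $R'$ be the finite extension of $R$ generated by the eigenvalues of $\nu$, and let $\mm'$ be a prime of $R'$ above $\mm$. Each eigenvalue has a power in $\mm'$, and so lies in $\mm'$. Thus $\tr\nu\in\mm'\cap R=\mm$. If $p$ does not divide $\rk V$, then $\tr\theta=\lambda\rk V+\tr\nu$ is a unit.
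\end{proof}

The next lemma produces the automorphisms to which this will be applied.

\begin{lemma}\label{L:count}
Let $V$ be indecomposable and $c\in R$. Suppose that
$$
m_e(V)>\ell\bigl(R/(cR+\mm^{[p^e]})\bigr).
$$
Then there are $R$-linear maps $\iota\colon V\to F^e_*R$ and $\pi\colon F^e_*R\to V$, and an integer $j\geq1$, such that $\pi\mu_{c^j}\iota$ is an automorphism of $V$.
\end{lemma}
\begin{proof}
Put $m:=m_e(V)$. Choose maps $\iota_1,\dots,\iota_m\colon V\to F^e_*R$ and $\pi_1,\dots,\pi_m\colon F^e_*R\to V$ such that $\pi_s\iota_t$ is the identity for $s=t$ and zero otherwise. Assume, towards a contradiction, that
\begin{equation}\label{eq:rad}
\pi_s\mu_{c^j}\iota_t\in J\qquad\text{for all $s,t$ and all $j\geq1$.}
\end{equation}
By Nakayama's lemma over $\End(V)$, the $k$-vector space $V/JV$ is non-zero. So there are an $R$-linear map $\lambda\colon V\to k$ vanishing on $JV$ and an element $v\in V$ with $\lambda(v)=1$.

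Consider the finite-dimensional vector space $N:=F^e_*R/\mm F^e_*R$, and let $\gamma$ be the endomorphism of $N$ induced by $\mu_c$. Its cokernel is $F^e_*\bigl(R/(cR+\mm^{[p^e]})\bigr)$. Since $k$ is perfect, $F^e_*$ preserves length, and so
\begin{equation}\label{eq:ker}
\dim\ker\gamma=\dim N/\gamma N=\ell\bigl(R/(cR+\mm^{[p^e]})\bigr)<m.
\end{equation}

Let $u_t\in N$ be the image of $\iota_t(v)$. Let $U\subseteq N$ be spanned by all $\gamma^ju_t$ with $j\geq0$, so that $\gamma U\subseteq U$. The maps $\lambda\pi_1,\dots,\lambda\pi_m$ induce a linear map $N\to k^m$. It sends $u_1,\dots,u_m$ to the standard basis, and by \eqref{eq:rad} it kills $\gamma U$. Hence
$$
m\leq\dim U/\gamma U=\dim(U\cap\ker\gamma)\leq\dim\ker\gamma,
$$
contradicting \eqref{eq:ker}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:freq}}
If $R$ is strongly F-regular, then $R$ itself is frequent, by the theorem of Aberbach and Leuschke quoted in the introduction.

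Conversely, let $V$ be frequent of rank prime to $p$. One of its indecomposable summands has rank prime to $p$, and that summand is again frequent. So we may take $V$ indecomposable. Let $c\in R$ be non-zero. If $\mm$ has $b$ generators, then $\mm^{[p^e]}\supseteq\mm^{bp^e}$. Since $\dim R/cR\leq d-1$, the length of $R/(cR+\mm^{[p^e]})$ is therefore at most a constant times $p^{e(d-1)}$. As $V$ is frequent, Lemma~\ref{L:count} applies for some $e$. With $\iota$, $\pi$ and $j$ as in that lemma, define
$$
\varphi\colon F^e_*R\to R,\qquad x\mapsto\tr(\pi\mu_{c^{j-1}x}\iota).
$$
By Lemma~\ref{L:trace}, this map is $R$-linear and $\varphi(c)$ is a unit. Dividing by this unit, we get a map sending $c$ to $1$.\qed

\begin{corollary}\label{C:Fano}
Let $X$ be a smooth projective variety and suppose $A=A(X,L)$ has FFRT. Then some module on the list is frequent. If a frequent module has rank prime to $p$, then $A$ is strongly F-regular and $X$ is of Fano type.
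\end{corollary}
\begin{proof}
Put $d:=\dim A$ and write $F^e_*A\cong\bigoplus_iM_i^{a_{e,i}}$, where the $M_i$ form the list. Comparing ranks gives $\sum_ia_{e,i}\rk M_i=p^{ed}$. Hence $a_{e,i}/p^{e(d-1)}$ is unbounded for at least one $i$.

Let $R$ be the completion of $A$ at its irrelevant ideal $A_+$. Since $A$ is normal and excellent, $R$ is a normal domain. Completion commutes with $F^e_*$ and preserves ranks. So a frequent $A$-module of rank prime to $p$ yields such a module over $R$, and $R$ is strongly F-regular by Theorem~\ref{T:freq}. Whether a map of finitely generated modules splits can be tested after completion, so the localization of $A$ at $A_+$ is strongly F-regular. At all other primes $A$ is regular. Therefore $A$ is strongly F-regular, this being a local property that holds for regular rings \cite[Theorem~3.1]{HH}.

A projective variety with a strongly F-regular section ring is globally F-regular \cite{Sm}, and globally F-regular projective varieties are of Fano type \cite[Theorem~1.1]{SS}.
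\end{proof}

\section{Frobenius push-forwards on the incidence variety}\label{s:Y}
Let $S:=k[x,y]/(x_0y_0+\dots+x_ny_n)$, with $\deg x_i=(1,0)$ and $\deg y_i=(0,1)$, and let $S_+$ be the ideal generated by the variables. For the total degree, the graded maximal Cohen--Macaulay (MCM) modules over $S$ are known in every characteristic (\cite{BEH}; see also \cite{So}). Up to shift, there are three indecomposable ones: $S$ itself and two spinor modules, each of rank $2^{n-1}$. We need the same statement for the bigrading. The following standard lemma provides it.

\begin{lemma}\label{L:bigr}
Let $M$ and $M'$ be finitely generated bigraded $S$-modules that are indecomposable as bigraded modules. Then $M$ is indecomposable for the total grading. If $M\cong M'$ as $S$-modules, then $M'$ is isomorphic to a shift of $M$ as a bigraded module.
\end{lemma}
\begin{proof}
Put $\bar M:=M/S_+M$, a non-zero finite-dimensional bigraded vector space. Let $\Sigma$ be the set of bihomogeneous endomorphisms of $M$ that act nilpotently on $\bar M$. It contains all those of non-zero bidegree. The endomorphisms of bidegree zero form a finite-dimensional algebra without non-trivial idempotents, so each of them is a scalar plus a nilpotent. Thus a bihomogeneous endomorphism either lies in $\Sigma$ or is an automorphism. It follows that $\Sigma$ is closed under composition.

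By Levitzki's theorem, a semigroup of nilpotent matrices can be put simultaneously in strictly triangular form \cite[\S2.1]{RR}. Hence every linear combination of elements of $\Sigma$ is nilpotent on $\bar M$. Any endomorphism of $M$ is a scalar plus such a combination. So an idempotent acts on $\bar M$ as $0$ or $1$, and the first claim follows from the graded Nakayama lemma.

For the second claim, split an isomorphism $\varphi\colon M\to M'$ and its inverse $\psi$ into bihomogeneous components. The products $\psi_\beta\varphi_\alpha$ add up to the identity, so they cannot all lie in $\Sigma$. One of them is therefore an automorphism. Then $\varphi_\alpha$ identifies a shift of $M$ with a bigraded summand of $M'$, which must be all of $M'$.
\end{proof}

Consequently, there are at most three indecomposable bigraded MCM modules over $S$ up to shift, and they have rank $1$ or $2^{n-1}$.

It is convenient to use the $k$-linear Frobenius. Let $Z$ be $Y$ or $X_{n,q}$, and let $\Phi\colon Z\to Z$ be the $k$-morphism raising all coordinates to the $p$-th power. As $Z$ is defined over $\mathbb F_p$, the Frobenius of $k$ induces an automorphism $\sigma$ of the scheme $Z$, and $F=\Phi\sigma=\sigma\Phi$. The line bundles $\OO_Z(i,j)$ are defined over $\mathbb F_p$ as well, so they are fixed by $\sigma$. Hence
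\begin{equation}\label{eq:Phi}
F^e_*\OO_Z(i,j)\cong\Phi^e_*\OO_Z(i,j).
\end{equation}

\begin{theorem}\label{T:Y}
The variety $Y$ is F-bounded. The sheaves witnessing this can be taken of rank $1$ or $2^{n-1}$.
\end{theorem}
\begin{proof}
Let $S$ act on itself through the $k$-algebra map that raises each variable to the power $p^e$. This map is finite and $S$ is Cohen--Macaulay, so the resulting module is MCM. It is the direct sum, over $0\leq i,j<p^e$, of the submodules
$$
N_e(i,j):=\bigoplus_{(s,t)\in\ZZ^2}S_{(i+p^es,\;j+p^et)},
$$
which we bigrade by $(s,t)$. The sheaf on $Y$ associated to $N_e(i,j)$ is $\Phi^e_*\OO_Y(i,j)$. Indeed, on the chart $x_uy_v\neq0$, the sections of either sheaf are the elements of bidegree $(i,j)$ in $S[1/x_uy_v]$.

The module $N_e(i,j)$ is generated by monomials with all exponents less than $p^e$. So it is generated in bidegrees lying in the square $[0,n]^2$, and the same holds for its indecomposable bigraded summands. These summands are MCM, and hence are shifts of at most three fixed modules. Only finitely many shifts of a non-zero module are generated in the square. By \eqref{eq:Phi}, there is thus a finite set $\mathcal S$ of sheaves of rank $1$ or $2^{n-1}$, independent of $e$, such that every $F^e_*\OO_Y(i,j)$ with $0\leq i,j<p^e$ is a sum of members of $\mathcal S$.

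Finally, suppose only that $|i|,|j|\leq Cp^e$. Write $(i,j)=(i_0,j_0)+p^e(s,t)$ with $0\leq i_0,j_0<p^e$, so that $|s|,|t|\leq C+1$. By the projection formula,
$$
F^e_*\OO_Y(i,j)\cong F^e_*\OO_Y(i_0,j_0)\otimes\OO_Y(s,t).
$$
Hence finitely many twists of the members of $\mathcal S$ suffice.
\end{proof}

\section{Frobenius push-forwards on the twisted incidence variety}\label{s:X}
Write $X:=X_{n,q}$. Let $G$ be the endomorphism $(x,y)\mapsto(x,y^q)$ of $\PP^n\times\PP^n$. The equation of $X$ is the pull-back of the equation of $Y$, so $X=G^{-1}(Y)$ as schemes. Let $g\colon X\to Y$ be the restriction of $G$.

\begin{lemma}\label{L:g}
With $\alpha$ ranging as in \eqref{eq:formula}, we have
$$
g_*\OO_X(i,j)\cong\bigoplus_\alpha\OO_Y\Bigl(i,\frac{j-|\alpha|}q\Bigr).
$$
\end{lemma}
\begin{proof}
The ring $k[x,y]$ is free over $k[x,y_0^q,\dots,y_n^q]$, with basis the monomials $y^\alpha$ whose exponents are less than $q$. Sorting these by degree modulo $q$ gives the analogous formula for $G_*\OO(i,j)$ on $\PP^n\times\PP^n$. Push-forward along an affine morphism commutes with base change, so we may restrict this formula to $Y$.
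\end{proof}

\subsection{Proof of \eqref{eq:formula}}\label{s:formula}
The map $h(x,y)=(x^q,y)$ does send $Y$ to $X$, because $\sum x_i^qy_i^q=(\sum x_iy_i)^q$. For $e\geq a$, the composition
$$
X\xrightarrow{\ g\ }Y\xrightarrow{\ \Phi^{e-a}\ }Y\xrightarrow{\ h\ }X
$$
raises every coordinate to the power $p^e$, and so it equals $\Phi^e$. Therefore
$$
\Phi^e_*\OO_X(i,j)\cong h_*\Phi^{e-a}_*g_*\OO_X(i,j).
$$
Now apply Lemma~\ref{L:g}, together with \eqref{eq:Phi} on both $X$ and $Y$.\qed

\medskip
It remains to look at the canonical class.

\begin{lemma}\label{L:psef}
We have $\omega_X^{-1}\cong\OO_X(n,n+1-q)$. If $q\geq n+2$, then the anticanonical class of $Z:=X\times\PP^r$ is not pseudo-effective, for any $r\geq0$.
\end{lemma}
\begin{proof}
The first claim is adjunction for a hypersurface of bidegree $(1,q)$. Let $H_1$, $H_2$ and $H_3$ be the hyperplane classes of the three factors of $\PP^n\times\PP^n\times\PP^r$. The class of $Z$ is $H_1+qH_2$, and $-K_Z$ is the restriction of $nH_1+(n+1-q)H_2+(r+1)H_3$. Since $H_1^{n+1}=0$ and $H_3^{r+1}=0$, we find on $Z$ that
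$$
-K_Z\cdot H_1^nH_2^{n-2}H_3^r=q(n+1-q).
$$
For $q\geq n+2$ this is negative. A pseudo-effective divisor, however, has non-negative intersection with any product of nef classes.
\end{proof}

\subsection*{What remains open}
Our construction starts in dimension three, and it only produces rational varieties. We have not been able to decide the following.

\begin{question}
Is a smooth projective surface with an FFRT section ring always of Fano type? Can a smooth projective variety with pseudo-effective canonical class have an FFRT section ring?
\end{question}

By Corollary~\ref{C:Fano}, a surface answering the first question in the negative, or a variety answering the second in the affirmative, can only have frequent modules of rank divisible by $p$.

\section{Examples}\label{s:ex}
All section rings below have FFRT, by Proposition~\ref{P:FFRT}.

\begin{example}[Threefolds with summands of small rank]
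Take $n=2$ and $q=p$. The map $g$ has degree $p^2$ and $hg=\Phi$ has degree $p^3$, so $h$ has degree $p$. By \eqref{eq:formula} and Theorem~\ref{T:Y}, every section ring of $X_{2,p}$ has FFRT with a list of modules of rank $p$ or $2p$. For $p\geq5$, this threefold is not of Fano type, by Lemma~\ref{L:psef}. So the first part of the Main Theorem already fails if the ranks $p$ and $2p$ are allowed.
\end{example}

\begin{example}[Fano varieties that are not Frobenius split]
For $q\leq n$, the variety $X_{n,q}$ is Fano by Lemma~\ref{L:psef}. Yet no $X_{n,q}$ is Frobenius split. To see this, let $f$ be its equation. Line bundles on $\PP^n\times\PP^n$ have no first cohomology, so
$$
\bigoplus_{i,j}H^0(X_{n,q},\OO(i,j))=k[x,y]/(f).
$$
A Frobenius splitting of the variety would induce one of this ring. By Fedder's criterion \cite{Fe}, $f^{p-1}$ would then lie outside the ideal generated by the $p$-th powers of the variables. But $f$ itself lies in that ideal. Thus even for smooth Fano varieties, FFRT does not imply Frobenius splitting.
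\end{example}

\begin{example}[Isolated singularities of small depth]
Take $q\geq n+2$ and $L=\OO(1,1)$ on $X=X_{n,q}$. By the description of sections in the previous example, $A=A(X,L)$ is generated by the products $x_iy_j$. It is a standard graded normal domain of dimension $2n$ with an isolated singularity. The exact sequence
$$
0\to\OO(0,1-q)\to\OO(1,1)\to L\to0
$$
on $\PP^n\times\PP^n$ gives $H^{n-1}(X,L)\cong H^n(\PP^n,\OO(1-q))$, which has dimension $\binom{q-2}n>0$. Hence $H^n_{A_+}(A)\neq0$. So $A$ has FFRT, although its depth is at most half its dimension.
\end{example}

\end{document}
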